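\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\bp}{{\mathbb P}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\bff}{{\mathbb F}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\cc}{\bar{C}}
\newcommand{\oo}{{\mathcal O}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Classification of tame rational cuspidal curves of large degree in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Which collections of cusps can occur on a rational plane curve of degree $d$? Over $\mathbb C$ the basic restriction is the inequality $d<3m$ of Matsuoka and Sakai \cite{MS}, where $m$ is the largest multiplicity. It was refined by Orevkov \cite{Or}, and it underlies the classification of unicuspidal curves with one Puiseux pair by Fern\'andez de Bobadilla, Luengo, Melle-Hern\'andez and N\'emethi \cite{FLMN}. (See \cite{BL,KP1,KP2} for later progress.) In characteristic $p$ the inequality is false: Koll\'ar \cite{Ko} recently drew attention to unicuspidal curves of unbounded degree whose multiplicity is any given multiple of $p$.

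Our first goal is to find a substitute for the Matsuoka--Sakai inequality which holds in every characteristic, for any number of cusps of any type. Our second goal is to classify the exceptions of large degree when the cusps are tame. One might expect that there are none. In fact there are exactly two families.

We work over an algebraically closed field $\kk$ of characteristic $p\geq0$. Throughout, $C\subset\bp^2$ is a singular irreducible curve whose normalization is a bijection $\bp^1\to C$. We write $d$ for its degree and $m$ for its largest multiplicity. A cusp is called {\em tame} if $p$ divides neither of the first two minimal generators $\bar\beta_0<\bar\beta_1$ of its semigroup. For a cusp with one Puiseux pair $(a,b)$ this means $p\nmid ab$.

\subsection{Theorem.}\label{thA} {\em Either $d\leq 4m$, or $C$ is tangent to a non-zero global vector field on $\bp^2$.}

\subsection{Theorem.}\label{thB} {\em Assume that $p>0$, that all cusps of $C$ are tame, and that $d>4m$. Then $3\leq p\leq d$, and $C$ has at most two cusps.

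If moreover $d\geq80m^2$ or $p\geq13m$, then $m=2a$ is even, and $C$ is projectively equivalent to one of the following parametrized curves, where $q$ is a power of $p$ and $p\nmid a$:

\vspace{1mm}

(a) $[\,s^a:s^{2a}(1+s)^q:(1-s)^q\,]$, with $d=q+2a$;

(b) $[\,s^a:s^{2a}(1+2s+2s^2)^q:(1-2s+2s^2)^q\,]$, with $d=2q+2a$ and $a$ even.}

\vspace{2mm}

The whole list is realized. For $p$ odd, $p\nmid a$ and $d>8a$, these are rational cuspidal curves with tame cusps. They have multiplicity $a$ at $s=0$, multiplicity $2a$ at $s=\infty$, and are smooth elsewhere (see \ref{exist}).

\subsection{Theorem.}\label{thC} {\em Fix a prime $p$ and an integer $m\geq2$. The degrees of the rational unicuspidal curves of multiplicity $m$ in characteristic $p$ are unbounded if and only if $m=2$ or $p\mid m$. In all other cases $d<80m^2$, and $d\leq4m$ if $p\geq13m$.}

\subsection{Remarks.} (1) For $a=1$, the curve (a) is unicuspidal of degree $q+2$, with the single tame pair $(2,q^2+q+1)$. For $q=3$ these are the invariants of a quintic from the list of \cite{FLMN}. For $q>3$ they do not occur over $\mathbb C$. Hence that list is incomplete in every odd characteristic, even for tame cusps.

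(2) If $d\geq3m$, then $\cc+mK$ is effective on the embedded resolution, so no Cremona transformation maps $C$ to a line. Thus (a) and (b) show that the Coolidge--Nagata theorem \cite{KP1} also fails for tame curves.

(3) Tameness cannot be omitted from \ref{thB}. For $p$ odd, the curve $(t^q,t^{q+1}+t^2)$ has degree $q+1$ and $q$ cusps of multiplicity two.

(4) Our results do not amount to a classification of all rational cuspidal curves in characteristic $p$. We do not know whether the constant $4$ can be lowered to $3$. For each $m$, Theorem \ref{thB} leaves open the finitely many pairs $(p,d)$ with $p<13m$ and $4m<d<80m^2$.

(5) The Bogomolov--Miyaoka--Yau inequality and the semicontinuity of the spectrum, both used in \cite{FLMN}, are not available here. We use Bogomolov's instability theorem instead. The principle that very singular curves are tangent to vector fields of low degree goes back to du Plessis and Wall \cite{dPW}, who expressed it in terms of the Tjurina number. The last step in the proof of \ref{van} is the method of Reider and Sakai \cite{Sa}; see \cite{En} for related vanishing theorems in characteristic $p$. Our notion of tameness is weaker than the one in \cite{GP}, which involves all the generators.

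\section{The general bound}

In this section we prove Theorem \ref{thA}. From here until \ref{exist} we assume $d>4m$.

\subsection{Notation.}\label{not} Let $c$ be the number of cusps and $\pi:X\to\bp^2$ the minimal good embedded resolution. Let $\cc$ be the strict transform, $D_{ex}$ the reduced exceptional divisor, and $D=\cc+D_{ex}$. Write $K=K_X$, and $H$ for the pull-back of a line.

For each centre $p_i$ of $\pi$, let $m_i$ be the multiplicity of the strict transform of $C$ there, and $E_i$ the total transform of the exceptional curve over $p_i$. Let $\nu_i$ be the number of exceptional curves through $p_i$. We call $p_i$ {\em initial}, {\em free} or {\em satellite} if $\nu_i=0,1$ or $2$ respectively. Then
$$K+D_{ex}=-3H+\sum(2-\nu_i)E_i,\qquad K+D=(d-3)H-\sum b_iE_i,$$
where $b_i=m_i+\nu_i-2\geq0$.

By the proximity relations, a satellite has $m_i\leq m/2$, and the multiplicities of the satellites over a cusp of multiplicity $m_1$ add up to $m_1-1$. So a cusp with $\sigma\geq1$ satellites contributes $1-\sigma\leq0$ to $\sum b_i^2-\sum(m_i-1)^2$. Using $(m_i-1)^2\leq(1-\frac1m)m_i(m_i-1)$ and the genus formula, we get
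\begin{equation*}
(K+D)^2\geq\frac{(d-1)(d-2)}{m}-3d+7\geq d-1\geq8.\tag{1}
\end{equation*}

The {\em positive cone} consists of the classes $L$ with $L^2>0$ and $L\cdot H>0$. Any two such classes have positive intersection number.

\subsection{Bogomolov instability.}\label{bog} (\cite[Theorem 7]{SB}, see also \cite{La}.) {\em Let $\mathcal E$ be a rank two bundle with $c_1^2>4c_2$ on a smooth projective rational surface, in any characteristic. Then there is an exact sequence
$$0\to\oo(L_1)\to\mathcal E\to\mathcal I\otimes\oo(L_2)\to0,$$
where $\mathcal I$ is an ideal sheaf of finite colength and $L_1-L_2$ lies in the positive cone.}

\vspace{2mm}

If $\pi$ consists of $r$ blow-ups, then $D$ is a tree of $r+1$ rational curves. Hence $c_2(T_X(-\log D))=(r+3)-(r+2)=1$. By (1) and \ref{bog} there are a class $A=eH-\sum\ell_iE_i$ and a section $v$ of $T_X(-\log D)(A)$ with isolated zeros, such that
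\begin{equation*}
A\cdot(K+D-A)\leq1,\qquad 2e<d-3.\tag{2}
\end{equation*}
On $\bp^2$, $v$ is a non-zero section of $T_{\bp^2}(e)$ tangent to $C$. It is therefore enough to prove $e\leq0$.

\subsection{Lemma.}\label{ell} {\em Let $p_1,p_2,\ldots$ be the successive centres over one cusp. Then $\ell_1\geq-1$, and $\ell_i\leq\ell_1+1$ for all $i$.}

\begin{proof}
Take coordinates $x,y$ at a centre, such that the exceptional curves through it are $\{x=0\}$ in the free case and $\{xy=0\}$ in the satellite case. The fields $x\partial_x,y\partial_y$ form a basis of the logarithmic fields at the generic point of the new exceptional curve. Hence the corresponding $\ell_i$ is as follows:
$$\begin{array}{lll}
\text{initial:}& v=\alpha\partial_x+\beta\partial_y,&\ell_i=\min(\ord\alpha,\ord\beta)-1;\\
\text{free:}& v=\alpha x\partial_x+\beta\partial_y,&\ell_i=\min(\ord\alpha,\ord\beta-1);\\
\text{satellite:}& v=\alpha x\partial_x+\beta y\partial_y,&\ell_i=\min(\ord\alpha,\ord\beta).
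\end{array}$$
In particular $\ell_1\geq-1$.

On the surface containing $p_{i+1}$, let $\Gamma=\{x=0\}$ be an exceptional curve through $p_{i+1}$. Suppose that it meets $b$ other exceptional curves, and that the push-forward of $A$ has degree $\delta$ on it. Then $\beta\partial_y$, respectively $\beta y\partial_y$, restricts to a section of a line bundle of degree $\delta+2-b$ on $\Gamma$. If this section is zero, then $\alpha|_\Gamma$ is a non-zero section of a line bundle of degree $\delta$. Therefore
$$\ell_{i+1}\leq\delta+\max(0,1-b)\quad\text{or}\quad\ell_{i+1}\leq\delta+\max(0,2-b),$$
according as $p_{i+1}$ is free or satellite.

First let $\Gamma$ be the curve over $p_i$, so that $\delta=\ell_i$ and $b=\nu_i$. We get $\ell_2\leq\ell_1+1$. For $i\geq2$ we get $\ell_{i+1}\leq\ell_i$, unless $p_i$ is free and $p_{i+1}$ is a satellite. In that case $\ell_{i+1}\leq\ell_i+1$, which suffices if $\ell_i<0$. If $\ell_i\geq0$, take for $\Gamma$ the curve over $p_{i-1}$. Now $\delta=\ell_{i-1}-\ell_i$ and $b=\nu_{i-1}+1$. This gives $\ell_3\leq\ell_1+1$ if $i=2$, and $\ell_{i+1}\leq\ell_{i-1}$ if $i>2$. The lemma follows by induction.
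\end{proof}

\subsection{Proof of Theorem \ref{thA}.} Suppose $e\geq1$. Since $H^0(T_{\bp^2}(e-d))=0$, the field $v$ does not vanish identically on $C$. It thus induces a non-zero section of $T_{\cc}(A-D_{ex})$, and $t:=A\cdot\cc+2-c\geq0$. The definition of $t$ and the first inequality of (2) read
\begin{equation*}
ed+2=t+c+\sum\ell_im_i,\tag{3}
\end{equation*}
\begin{equation*}
t+\sum_{\rm init}(\ell_i+1)^2+\sum_{\rm free}\ell_i(\ell_i+1)+\sum_{\rm sat}\ell_i^2\leq e^2+3e+3.\tag{4}
\end{equation*}
We compare them term by term. For initial, free and satellite centres respectively,
$$1+\ell_im_i\leq\tfrac m2(\ell_i+1)^2,\qquad\ell_im_i\leq\tfrac m2\ell_i(\ell_i+1),\qquad\ell_im_i\leq\tfrac m2\ell_i^2.$$
Hence $ed<\frac m2(e^2+3e+3)$. As $d>4m$, this excludes $e=1,2$.

Put $\ell_i^+=\max(\ell_i,0)$ and $A'=eH-\sum\ell_i^+E_i$. We have
$$A\cdot(K+D-A)=e(d-3-e)-\sum\ell_i(b_i-\ell_i)$$
with $b_i\geq0$, so $A'$ also satisfies (2). By (1), the class $K+D-2A'$ lies in the positive cone. If $A'^2>0$, then
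$$A'\cdot(K+D-A')=A'^2+A'\cdot(K+D-2A')\geq2,$$
which is impossible. So $\sum(\ell_i^+)^2\geq e^2$. Subtracting this from (4) gives
\begin{equation*}
t+\sum_{{\rm init},\ \ell_i\geq0}(2\ell_i+1)+\sum_{\rm free}\ell_i^+\leq3e+3.\tag{5}
\end{equation*}

Consider the contribution $1+\sum\ell_im_i$ of one cusp to (3). If $\ell_1=-1$, it is negative by \ref{ell}. If $\ell_1\geq0$, then by \ref{ell} and \ref{not} it is at most
$$1+m\ell_1+m\sum_{\rm free}\ell_i^++(\ell_1+1)(m-1)\leq m\Big(2\ell_1+1+\sum_{\rm free}\ell_i^+\Big).$$
Now (3) and (5) give $ed<m(3e+3)\leq4me$, a contradiction.\qed

\section{Restrictions in the tame case}

In sections 3 and 4 we assume $p>0$ and the following condition, which covers both \ref{thB} and \ref{thC}:

\vspace{1mm}

(T) {\em either all cusps are tame, or $c=1$, $m\geq3$ and $p\nmid m$.}

\vspace{1mm}

From now on $v$ denotes a non-zero global vector field on $\bp^2$ tangent to $C$. Its zero set is a union of linear subspaces. So it induces a non-zero rational vector field on $\bp^1$, which we also call $v$.

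\subsection{Proposition.}\label{diag} {\em After rescaling $v$, there are a parameter $s$ on $\bp^1$ and coordinates $[x:y:z]$ with the following properties.

(a) On $\bp^1$ we have $v=s\partial_s$. The values $s=0,\infty$ map to $P_0=[0:0:1]$ and $P_\infty=[0:1:0]$, and $C$ is smooth elsewhere. The point $O=[1:0:0]$ is not on $C$.

(b) The functions $U=y/x$ and $V=z/x$ on $\bp^2$ satisfy $vU=\alpha U$ and $vV=\beta V$, with distinct $\alpha,\beta\in\bff_p^*$.

(c) $C$ meets $\{xyz=0\}$ at a point other than $P_0,P_\infty$.

In particular $c\leq2$ and $3\leq p\leq d$.}

\begin{proof}
At a cusp $P$ choose formal coordinates $u_1,u_2$ and a parameter $\tau$ such that $u_1=\tau^{\bar\beta_0}$ and $\ord_\tau u_2=\bar\beta_1$. Write $v=h\,\tau\partial_\tau$, so that $h=v(u_1)/\bar\beta_0u_1$.

Suppose that $v(u_1)$ does not vanish at $P$. If $P$ is tame, then $v(u_2)$ has order $\bar\beta_1-\bar\beta_0$, which is not in the semigroup. In the second case of (T), $v$ has a pole of order $m-1$ on $\bp^1$. Hence it has $m+1\geq4$ zeros at smooth points of $C$, counted with multiplicity. But this number is at most $c_2(\bp^2)=3$ if $v$ has isolated zeros on $\bp^2$, and at least $d$ if $v$ vanishes on a line. So the supposition is false. Thus $h$ is regular, and $v$ vanishes at $P$, both on $\bp^1$ and on $\bp^2$.

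If the zero on $\bp^1$ is double, then $P$ is the only cusp and $v(u_1)$ has order $m+1$. The semigroup is then $\langle m,m+1\rangle$, and $d=m+1$ by the genus formula. This is excluded, so we may assume $v=s\partial_s$.

The global field $v^p-v$ vanishes on $C$, hence it is zero. So $v$ is given by a diagonalizable matrix whose eigenvalues differ by elements of $\bff_p$. If two of them coincide, then $v$ vanishes on a line, which meets $C$ only at $s=0,\infty$. At each of these points $v$ preserves the order of a general local coordinate, so the local intersection number is at most $m$. This gives $d\leq2m$. Hence the eigenvalues are distinct, and (a), (b) follow.

If (c) fails, then $C$ is a monomial curve, and again $d\leq2m$. Finally, by (b) the orders of $U$ and $V$ at any $s\in\kk^*$ are divisible by $p$. So (c) gives $p\leq d$.
\end{proof}

The idea of the classification is to try to integrate $v$ to higher order. The obstruction will be a rational function on $C$. The next three lemmas show that it has a numerator and a denominator of small degree.

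\subsection{Lemma. A vanishing theorem.}\label{van} {\em If $k$ is an integer with $0\leq6mk\leq d-3m$, then $H^1(X,kH-K-D)=0$.}

\begin{proof}
Put $L=K+D-kH$. From (1) we get $L^2>0$; for $k\geq1$ use $(K+D)^2\geq(d-2)(6k-\frac12)$. Put $n=-\cc^2$. We have $\sum m_i=3d+n-2$ and $\sum m_i^2=d^2+n$. Hence $(m-1)n\geq d(d-3m)+2m$, and so $n\geq6(kd+1)$.

Let ${\rm Bk}$ be the bark of the maximal twigs of $D$ contained in $D_{ex}$ \cite{Fu}. It is supported on these twigs, and $K+D-{\rm Bk}$ is orthogonal to their components. Its coefficients lie in $(0,1)$. The coefficient next to a branching component is the inverse of the determinant of the twig. A branching component has three neighbours. It carries either one of these twigs, or two with coprime determinants. Set
$$N={\rm Bk}+\frac{kd+2-c}{n}\,\cc,\qquad L_+=L-N.$$
Then $L_+$ is orthogonal to all non-branching components of $D$, so $L_+\cdot N=0$. On a branching component its degree is at least $1-\frac12-\frac13-\frac16=0$. Moreover,
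$$L_+\equiv\Big(\frac dm-3-k\Big)H+\sum\Big(1-\frac{m_i}m\Big)E_i+\Big(1-\frac1m\Big)\cc+D_{ex}-N.$$
This is a positive multiple of $H$ plus an effective divisor supported on $D$. Hence $L_+$ is nef and big.

Suppose that there is a non-split extension $0\to\oo\to\mathcal E\to\oo(L)\to0$. By \ref{bog} there is a saturated $\oo(M)\subset\mathcal E$ with $2M-L$ in the positive cone. Since $M\cdot H>0$, the map $\oo(M)\to\oo(L)$ is non-zero. Its divisor $F\sim L-M$ is non-zero, as the extension does not split. On a component $\Gamma$ of $F$ we obtain a non-zero map $\oo_\Gamma(M)\to\oo_\Gamma$, so $M\cdot\Gamma\leq0$.

Write $F-N=F_1-F_2$, with $F_1,F_2$ effective and without common components. The coefficients of $N$ are less than $1$, so $F_1$ has the same support as $F$. From $M\equiv L_+-F_1+F_2$ and $M\cdot F_1\leq0$ we get $L_+\cdot F_1\leq F_1^2$. From $(2M-L)\cdot L_+>0$ we get $L_+\cdot F_1\leq L_+\cdot F<L_+^2/2$. The Hodge index theorem now gives $F_1^2\leq\frac12L_+\cdot F_1$. Thus $L_+\cdot F_1=F_1^2=0$, and $F_1\equiv0$, a contradiction.
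\end{proof}

\subsection{Admissible sections.}\label{adm} Identify $\oo_{\bp^2}(3)$ with $\Lambda^2T_{\bp^2}$. Away from $D_{ex}$, the sheaf $\oo_X(kH-K-D)$ then consists of the sections of $\oo(k+3)$ which vanish on $C$.

Let $\varphi$ be a rational section of $\oo_C(k+3)$. We call it {\em admissible} at $P\in C$ if there are a neighbourhood $W$ of $P$, an open cover $\{W_i\}$ of $\pi^{-1}W$, and sections $\psi_i$ of $\oo(k+3)$ on $W_i\setminus D_{ex}$, such that:

(i) each $\psi_i$ restricts to $\varphi$ on $C$;

(ii) each $\psi_i-\psi_j$ extends to a section of $\oo_X(kH-K-D)$ on $W_i\cap W_j$.

Restrictions of sections regular at $P$ are admissible. Admissibility is preserved by sums and by multiplication with regular sections.

\subsection{Lemma.}\label{glue} {\em Let $0\leq6mk\leq d-3m$. If $\varphi$ is admissible at every point of $C$, then it is the restriction of a form of degree $k+3$.}

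\begin{proof}
Shrink each neighbourhood so that it contains no cusp other than its centre, and add the zero section on $\bp^2\setminus C$. The differences of the local sections form a cocycle of $\oo_X(kH-K-D)$, which is a coboundary by \ref{van}. So the $\psi_i$ can be corrected, without changing their restrictions to $C$, so that they glue outside the cusps. The resulting section extends over $\bp^2$.
\end{proof}

\subsection{Lemma. The local obstruction.}\label{loc} {\em Let $(P,W)$ be $(P_0,\{z\neq0\})$ or $(P_\infty,\{y\neq0\})$. Let $u_1,u_2$ be polynomial coordinates on $W$, centred at $P$, in which $v=\lambda_1u_1\partial_1+\lambda_2u_2\partial_2$ with $\lambda_1\in\bff_p^*$. Suppose that on $C$
$$u_2=u_1^jR^r,\qquad j\in\bz,\quad R\in\kk(s),$$
where $r\geq p$ is a power of $p$. Then $(vR/R)^r\,u_1\partial_1\wedge u_2\partial_2$ is admissible at $P$.}

\begin{proof}
The function $vR/R$ is regular at $s=0,\infty$, so we may assume that $P$ is singular. Let the group scheme $\mu_r$ act on $W$ with weights $(1,j)$. In other words, grade $\oo_W$ by $\bz/r$. Since $du_1\neq0$ on $C$, we also have a grading
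$$\kk(s)=\bigoplus_{l=0}^{r-1}u_1^l\,\kk(s)^r,$$
and restriction to $C$ respects the gradings.

The order of $u_1$ at $P$ is prime to $p$. So the homogeneous parts of an element of $\kk(s)$ have distinct orders there, and the valuation ring and its maximal ideal are graded. By induction, every centre of $\pi$ over $P$ has a graded ideal. Hence the action lifts to $\pi^{-1}W$ and preserves every component of $D$. Its infinitesimal generator is $v/\lambda_1$, so $v$ is a regular logarithmic field there.

Cover $\pi^{-1}W$ by open sets $W_i$ with homogeneous \'etale coordinates $t_1,t_2$, among which are equations of all components of $D$ meeting $W_i$. Lift their degrees to integers $n_1,n_2$. Put $\Lambda=\kk[\epsilon]/(\epsilon^{r+1})$. Define automorphisms over $\Lambda$, equal to the identity modulo $\epsilon$, by
$$g(u_1)=(1+\epsilon)u_1,\quad g(u_2)=(1+\epsilon)^ju_2,\qquad g_i(t_l)=(1+\epsilon)^{n_l}t_l\quad(l=1,2).$$
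Modulo $\epsilon^r$, all of them agree with the action of $1+\epsilon\in\mu_r$. So $g-g_i=\epsilon^r\xi_i$ for a vector field $\xi_i$ on $W_i\setminus D_{ex}$. The $g_i$ preserve the components of $D$, so the differences of the $\xi_i$ are regular logarithmic fields. Therefore the sections $\psi_i=-v\wedge\xi_i$ satisfy \ref{adm}(ii).

It remains to restrict $\psi_i$ to $C$. The function $f=u_2u_1^{-j}$ satisfies $g(f)=f$ and $vf=0$. On the other hand, $g_i$ induces an automorphism of $\kk(s)\otimes\Lambda$, under which
$$g_i(f)=g_i(R)^r=R^r+\epsilon^r(vR)^r/\lambda_1.$$
Hence $\xi_i(f)/f=-(vR/R)^r/\lambda_1$ on $C$. So the value of $\psi_i$ on $d\log u_1\wedge d\log f=d\log u_1\wedge d\log u_2$ is $(vR/R)^r$, as required.
\end{proof}

\section{The classification}

We call a point of $C$ {\em ordinary} if it is different from $P_0$ and $P_\infty$. We will use twice the following fact: if $vR/R$ is constant, then $R=V^iR_1^p$ for some $i\in\bz$ and $R_1\in\kk(s)$. Indeed, the constant is a residue of $d\log R$, so it lies in $\bff_p$.

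\subsection{Proposition. The existence of a special conic.}\label{conic} {\em After rescaling $y$, there are a power $q\geq p$ of $p$, a non-constant $\eta\in\kk(s)$ and $\theta\in\bff_p^*$ such that on $C$
$$UV=\eta^q,\qquad v\eta=\theta(\eta-1).$$
The order of $xyz$ at every ordinary point is divisible by $q$.}

\begin{proof}
Consider the relations $U=V^\kappa R^q$, with $\kappa\in\bz$ and $q\geq p$ a power of $p$. By \ref{diag}(b) there is one with $q=p$, and always $\kappa\not\equiv0,1\pmod p$. An ordinary point lies on at most one coordinate line. Comparing orders, we see that the order of $xyz$ there is divisible by $q$. By \ref{diag}(c) we can therefore take $q$ maximal. Then $\rho=(vR/R)^q$ is not constant.

The poles of $\rho$ have order $q$ and lie at ordinary points of $\{xyz=0\}$. So $\rho\,xyz$ is regular at all ordinary points. It is admissible at $P_0$ by \ref{loc}, applied to $u_1=1/V$ and $u_2=U/V=u_1^{1-\kappa}R^q$. To treat $P_\infty$, choose $\kappa'$ with $\kappa\kappa'\equiv1\pmod{pq}$. Then $V=U^{\kappa'}R_1^q$ with $(vR_1/R_1)^q=-\kappa'\rho$, and the same argument applies.

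By \ref{glue}, $\rho=G/xyz$ for a cubic form $G$. This form vanishes at $P_0$ and $P_\infty$, because $\rho$ has no pole there. So $\rho$ is a linear combination of
$$1,\quad U^{\pm1},\quad V^{\pm1},\quad (U/V)^{\pm1},\quad (UV)^{-1}.$$
In the grading $\kk(s)=\bigoplus V^l\,\kk(s)^q$, the function $\rho$ has degree $0$, and $U^iV^j$ has degree $\kappa i+j$. Take the parts of degree $0$. As $\rho$ is not constant, we find that $\kappa\equiv-1\pmod q$ and that $\rho$ is a combination of $1$ and $(UV)^{-1}$.

We may take $\kappa=-1$, since this changes $\rho$ only by an additive constant. With $\eta=R$ we obtain $v\eta=\theta\eta+\theta'$, where $\theta'\neq0$. Also $\theta\neq0$, because $ds/s$ is not exact. After rescaling $y$ we have $\theta'=-\theta$. Finally, $\theta$ is a residue of $d\log(\eta-1)$, so $\theta\in\bff_p$.
\end{proof}

Put $Q=yz-x^2$ and $B=xQ$. On $C$ we have $Q/x^2=(\eta-1)^q$. We now repeat the argument, with the cubic $B$ in place of the triangle.

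\subsection{Proposition.}\label{second} {\em The order of $B$ at every ordinary point is divisible by $q^2$. Moreover, $d<6mq+3m$.}

\begin{proof}
Let $r$ be the largest power of $p$ with $r\leq q$ for which there is a relation $\eta-1=V^\kappa R^r$. By \ref{conic}, $r\geq p$ and $p\nmid\kappa$. Put $\tilde R=R\,\eta^{\kappa q/r}$, so that $\eta-1=U^{-\kappa}\tilde R^r$. Set
$$\rho=(vR/R)^{qr},\qquad\tilde\rho=(v\tilde R/\tilde R)^{qr}.$$
Since $\alpha=-\beta$, the field $v$ is diagonal in the coordinates $(x/z,Q/z^2)$ at $P_0$, and in the coordinates $(x/y,Q/y^2)$ at $P_\infty$. On $C$,
\begin{equation*}
Q/z^2=(x/z)^{2-\kappa q}R^{qr},\qquad Q/y^2=(x/y)^{2+\kappa q}\tilde R^{qr}.\tag{6}
\end{equation*}
By \ref{loc}, $\rho B$ is admissible at $P_0$, and $\tilde\rho B$ is admissible at $P_\infty$.

At an ordinary point of $\{B=0\}$ exactly one of $x,Q$ vanishes, and $yz\neq0$. As $p$ is odd, (6) shows that the order of $B$ there is divisible by $qr$. The poles of $\rho$ have order $qr$ and lie at ordinary points of $\{Bz=0\}$. The same holds for $\tilde\rho$ and $\{By=0\}$.

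Assume first that $r<q$. Then $\rho=\tilde\rho$, and this function is not constant by the choice of $r$. Since $O\notin C$, all its poles lie on $\{B=0\}$. By \ref{glue}, $\rho B$ is the restriction of a cubic form vanishing at $P_0$ and $P_\infty$. Thus the $q$-th power $\rho\,(\eta-1)^q$ is a polynomial of degree at most $3$ in $U,V$, without the terms $U^3$ and $V^3$. Taking parts of degree $0$ as before, only $1$ and $UV$ survive, because $q\geq3$. Hence $\rho=c_0+c_1(\eta-1)^{-q}$ with $c_1\neq0$. But $\rho$ is a $qr$-th power, so $\eta$ is a $p$-th power. This contradicts $v\eta\neq0$.

So $r=q$, which proves the first claim. Moreover, by \ref{conic},
\begin{equation*}
\tilde\rho-\rho=\kappa\,(v\eta/\eta)^{q^2}=\kappa\theta\,\frac{Q^q}{y^qz^q}.\tag{7}
\end{equation*}
The section $\rho Bz^q$ is regular at the ordinary points, since $z$ vanishes there to order divisible by $q$. It is admissible at $P_0$, and by (7) also at $P_\infty$. Symmetrically, $\tilde\rho By^q$ is admissible everywhere.

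Suppose that $6mq\leq d-3m$. By \ref{glue}, these two sections are restrictions of forms $G_1$ and $G_2$ of degree $q+3$. By (7),
$$z^qG_2-y^qG_1=\kappa\theta\,BQ^q$$
on $C$. This is an identity of forms, because $2q+3<d$. At $O$ the left side vanishes and the right side does not, a contradiction.
\end{proof}

\subsection{The shape of the parametrization.}\label{shape} Assume now that $d\geq80m^2$ or $p\geq13m$. In both cases $q\geq13m$; in the first case this follows from \ref{second}. Hence $2d<12mq+6m<q^2$. By \ref{second} and B\'ezout's theorem, neither the line $\{x=0\}$ nor the conic $\{Q=0\}$ contains an ordinary point.

So $\eta-1$ has no zeros or poles on $\kk^*$. We rescale $s$, and if necessary interchange $(s,y,z)$ with $(1/s,z,y)$. Then $\eta=1-s^j$, with $j>0$ and $p\nmid j$. By \ref{conic}, $V=s^{-a}Z^q$ and $U=s^aY^q$ for polynomials $Y,Z$, where $a>0$ and $p\nmid a$. That is,
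\begin{equation*}
[x:y:z]=[\,s^a:s^{2a}Y(s)^q:Z(s)^q\,],\qquad YZ=1-s^j.\tag{8}
\end{equation*}

The multiplicity at $P_0$ is $a$, so $a\leq m$. Since $s=\infty$ maps to $P_\infty$, we have $d=2a+q\deg Y$. The orders of $x/y$ and $z/y$ there are $d-a>m$ and $2a+q(\deg Y-\deg Z)$. So the latter lies in $(0,m]$. As $q>2m$, this forces
$$\deg Y=\deg Z=:h,\qquad j=2h,\qquad m=2a.$$

It remains to decide when (8) is injective. Choose $b$ with $bq\equiv a\pmod{2h}$. For a $2h$-th root of unity $\zeta\neq1$, put
$$\phi_\zeta(s)=\zeta^{-b}Z(\zeta s)/Z(s).$$
Then $V(\zeta s)=\phi_\zeta^qV(s)$ and $U(\zeta s)=\phi_\zeta^{-q}U(s)$. The product $UV$ determines $s^{2h}$, and $U,V$ have no common zero. Hence (8) {\em is injective if and only if no $\phi_\zeta$ takes the value $1$ on $\kk^*$.}

For a primitive root $\zeta$, the function $\phi_\zeta$ is not constant. So it must equal $1$ at $0$ or at $\infty$, that is, $b\equiv0$ or $b\equiv h\pmod{2h}$. In the first case $Z$ satisfies the hypothesis of the next lemma. In the second case $s^hZ(1/s)$ does.

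\subsection{Lemma.}\label{comb} {\em Let $p\nmid2h$, and let $Z$ be a factor of $1-s^{2h}$ of degree $h$. Suppose that for every $2h$-th root of unity $\zeta\neq1$ the rational function $Z(\zeta s)/Z(s)$ omits the value $1$ on $\kk^*$. Then $h\leq2$.}

\begin{proof}
Normalize $Z(0)=1$, and let $S$ be the set of roots of $Z$. Call $\zeta$ even if $\zeta^h=1$, and odd otherwise. For $\zeta\neq1$, let $o(\zeta)$ and $o'(\zeta)$ be the orders of $Z(\zeta s)/Z(s)-1$ at $0$ and at $\infty$. This function has no other zeros, so
$$o(\zeta)+o'(\zeta)=h-|S\cap\zeta S|.$$
Here $o'(\zeta)=0$ for odd $\zeta$, and $o'(\zeta)\geq1$ for even $\zeta$.

Let $S$ have $h_0$ even and $h_1$ odd elements. The sum of $|S\cap\zeta S|$ over all even $\zeta$ is $h_0^2+h_1^2$. Over the odd $\zeta$ it is $2h_0h_1$, which is not larger. Therefore
$$\sum_{\zeta\neq1\ \rm even}o(\zeta)+(h-1)\leq\sum_{\zeta\ \rm odd}o(\zeta).$$
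For each $l\geq1$, the $\zeta$ with $Z(\zeta s)\equiv Z(s)\pmod{s^l}$ form a subgroup. A subgroup has no more odd elements than even ones. Summing over $l$ gives
$$\sum_{\zeta\ \rm odd}o(\zeta)\leq\sum_{\zeta\neq1\ \rm even}o(\zeta)+\max_{\zeta\ \rm odd}o(\zeta).$$
Hence $o(\zeta)\geq h-1$ for some odd $\zeta$.

If $\zeta^2\neq1$, then $o(\zeta^2)\geq h-1$ as well, so $\zeta^2S$ is the complement of $S$. The set $\zeta S$ meets each of $S$ and $\zeta^2S$ in at most one element. Thus $h\leq2$.

If $\zeta=-1$, then $h$ is odd and $Z=Z_0+\lambda s^h$, with $Z_0$ an even polynomial of degree less than $h$. So $o(-1)=h$, and $S$ is disjoint from $-S$. Then $Z_0^2-\lambda^2s^{2h}=Z(s)Z(-s)=1-s^{2h}$, which gives $Z_0=1$. Now $Z$ is invariant under all even roots of unity, so $h=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thB}.}\label{end} The first assertion is contained in \ref{diag}. For the second, $C$ has the form (8) with $h\leq2$. If $h=1$, we get (a).

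If $h=2$, then $b$ is even, and so is $a$. The two roots of $Z$ are not opposite, since otherwise $\phi_{-1}=1$. After rotating $s$ and rescaling the coordinates, $Z=(1-s)(1-is)$ with $i^2=-1$, and $Y(s)=Z(-s)$. Taking $(1+i)s/2$ as the new parameter, we get (b).\qed

\section{The existence of the curves}

\subsection{Proposition.}\label{exist} {\em Let $p$ be odd, $p\nmid a$ and $d>8a$. Then the curves (a) and (b) of \ref{thB} are rational cuspidal of degree $d$. They have multiplicity $a$ at $P_0$, multiplicity $2a$ at $P_\infty$, and are smooth elsewhere. Their cusps are tame.}

\begin{proof}
We use the form (8), with $Z=1-s$ or $Z=(1-s)(1-is)$. In case (a), $\phi_{-1}=\pm(1+s)/(1-s)$. In case (b),
$$\phi_i=\pm\frac{1+s}{1-s},\qquad\phi_{-i}=\pm\frac{1+is}{1-is},\qquad\phi_{-1}=1+\frac{2(1+i)s}{Z(s)}.$$
None of these functions takes the value $1$ on $\kk^*$. Since $x\neq0$ on $\kk^*$, the parametrization is injective on all of $\bp^1$. It is an immersion on $\kk^*$, because $d\log U=-d\log V=a\,ds/s$ and $U,V$ have no common zero. The degree and the multiplicities can be read off from (8).

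At $P_0$ and at $P_\infty$, the two affine coordinates are eigenfunctions of $s\partial_s$, and their orders are prime to $p$. Write the one of smaller order as a power of a parameter $\tau$. Then $s\partial_s=\pm\tau\partial_\tau$. So all the exponents in the expansion of the other coordinate lie in one non-zero class modulo $p$. If the point is singular, $\bar\beta_1$ is one of these exponents. Hence the cusp is tame.
\end{proof}

\subsection{Proof of Theorem \ref{thC}.} If $p\mid m$, then $t\mapsto(t^q,t^{q+m}+t)$ is a closed embedding for every power $q$ of $p$. The closure of its image has degree $q+m$ and a single cusp, of multiplicity $m$ \cite{Ko}. If $m=2$ and $p$ is odd, take the curves (a) with $a=1$.

In all other cases condition (T) holds. Sections 3 and 4 used only (T). So a curve with $d>4m$, and with $d\geq80m^2$ or $p\geq13m$, would appear in the list of \ref{thB}. But a curve from that list is unicuspidal only if $a=1$, that is, only if $m=2$.\qed

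\end{document}
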